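\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Size}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Set}[1]{\left\lbrace #1 \right\rbrace}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\let\phi\varphi
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The modular idealizer chain in large characteristic]{Almost all the terms of the modular idealizer chain in large characteristic}
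\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aragona, Civino and Gavioli computed the ranks of the first $n-1$ factors of an idealizer chain in the Lie ring of partitions modulo a prime $p$. The chain is known to grow as the normalizer chain of the translation group in a Sylow $p$-subgroup of $\Sym(p^n)$. For every fixed $n$ we determine all but a vanishing proportion of its ranks as $p$ grows. More precisely, there is $\delta=\delta(n)>0$ such that, for all large $p$, the chain has length $p^{n-1}-O(p^{n-1-\delta})$, and after $p^{n-1-\delta}$ steps it gains exactly one basis element at each step, in an explicit order. We also prove that for every prime $p$ and every $n\ge5$ the length is at least $(p-1)(n-5)^3/30$.
\end{abstract}
\maketitle

\section{Introduction}
Let $p$ be a prime and let $n\ge3$. The permutations of $\Z_p^n$ which add to each coordinate a function of the preceding ones form a Sylow $p$-subgroup $\Sigma$ of $\Sym(p^n)$, and $\Sigma$ contains the group $T$ of translations. Their Lie counterparts are the Lie ring of partitions $\Lie$ over $\Z_p$ and an abelian subring $\mathfrak T$ (cf.\ Sec.~\ref{sec:lie}). Starting from $N_{-1}=T$ and $\fN_{-1}=\mathfrak T$, one obtains the \emph{normalizer chain} and the \emph{idealizer chain}
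\[
N_i=N_\Sigma(N_{i-1}),\qquad \fN_i=N_{\Lie}(\fN_{i-1})\qquad(i\ge0).
\]
For odd $p$, the main theorem of Aragona, Civino and Gavioli~\cite[Theorem~2.15]{modular} states that
\begin{equation}\label{eq:known}
\rk(\fN_i/\fN_{i-1})=q_{p,i+1}\qquad\text{for }1\le i\le n-1,
\end{equation}
where $q_{p,j}$ counts the partitions of the integers up to $j$ into at least two parts, none of them occurring $p$ or more times. Aragona, Gavioli and Nozzi later proved that the terms $N_i$ are generated by monomial elements, and that these correspond to the basis elements of $\fN_i$~\cite[Propositions~6.1 and~6.5, Remark~5.3]{normality}. As a consequence,
\begin{equation}\label{eq:transfer}
\log_p\Size{N_i:N_{i-1}}=\rk(\fN_i/\fN_{i-1})\qquad\text{for all }i\ge1.
\end{equation}
For $p=2$ the same equality is \cite[Theorem~3.4]{modular}.

Let $\ell(p,n)$ be the \emph{length} of the chain, i.e.\ the least $i$ such that $\fN_i=\Lie$. Since $\Lie$ is nilpotent of class $p^{n-1}$, we have $\ell(p,n)<p^{n-1}$. Between the range of Eq.~\eqref{eq:known} and this bound little is known. The general behavior of the chain is described in~\cite{integral} as out of reach, and we are not aware of any determination of the order of magnitude of $\ell(p,n)$.

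\subsection{Overview of the new contributions}
Our main result is Theorem~\ref{thm:main}. For each $n\ge3$ it provides $\delta>0$ such that, for all sufficiently large primes $p$,
\[
p^{n-1}-p^{n-1-\delta}\le\ell(p,n)<p^{n-1}
\]
and
\[
\rk(\fN_i/\fN_{i-1})=1\qquad\text{for }p^{n-1-\delta}<i\le\ell(p,n).
\]
The terms $\fN_i$ in this range are described explicitly, up to a single shift of the index. Thus the bound given by the nilpotency class is asymptotically attained. Moreover, while Eq.~\eqref{eq:known} gives $n-1$ of the ranks, we obtain all of them apart from a proportion $O(p^{-\delta})$. By Eq.~\eqref{eq:transfer} the same conclusions hold in $\Sym(p^n)$ (cf.\ Corollary~\ref{cor:group}).

The difficulty is that taking idealizers is not a monotone operation: an element which joins the chain may prevent another one from joining it. We therefore do not follow the chain term by term. The ring $\Lie$ is a sum of $n$ abelian layers, and we show that they are filled from the bottom, each while the higher ones are still almost empty. In Sec.~\ref{sec:lie} we prove that the more the lower layers contain, the more slowly the higher ones grow. In Sec.~\ref{sec:still} we prove, conversely, that sparse higher layers cannot keep the lower ones still for long. The two estimates are combined in Sec.~\ref{sec:large}.

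This argument needs $p$ to be large in terms of $n$. For arbitrary $p$ we prove only a weaker statement, namely that $\ell(p,n)$ is at least cubic in $n$ (cf.\ Theorem~\ref{thm:cubic} in Sec.~\ref{sec:every}). What remains open is discussed in Sec.~\ref{sec:conclusion}.

\subsection{Related works on normalizer and idealizer chains}
The analog of Eq.~\eqref{eq:known} for $p=2$ was proved in~\cite{rigid}. The first term outside the range of these formulas is governed by unrefinable partitions~\cite{unrefinable,modular}, and one more term is determined in~\cite{modular} for $p=2$. Over the integers the whole chain is known: its ranks are eventually periodic and it never exhausts the ring~\cite{integral}. The corresponding groups are studied in~\cite{transfinite}.

The ordering of monomials by their base-$p$ value goes back to Kaloujnine~\cite{kaloujnine}. The elements which lower this value by one, called decrements below, are used in~\cite[Sec.~3]{normality} to compute central series. The greedy step in the proof of Proposition~\ref{prop:fine} is a form of the least action principle for sandpiles~\cite{flp}.

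\section{Multidegrees and digits in the Lie ring of partitions}\label{sec:lie}

\subsection{Brackets of basis elements}
For $1\le k\le n$, let $\cB_k$ be the set of the elements
\[
x^\Lambda\partial_k=x_1^{\lambda_1}\cdots x_{k-1}^{\lambda_{k-1}}\partial_k,\qquad 0\le\lambda_i\le p-1.
\]
We call $k$ their \emph{layer}, and we write $\cB_{\le k}=\cB_1\cup\dots\cup\cB_k$ and $\cB=\cB_{\le n}$. The Lie ring $\Lie$ has $\Z_p$-basis $\cB$. Elements of the same layer commute, and
\[
[x^\Lambda\partial_k,x^\Theta\partial_j]=\partial_j(x^\Lambda)\,x^\Theta\partial_k\qquad\text{for }j<k,
\]
where $x_i^p=0$ for all $i$. This bracket is non-zero if and only if $\lambda_j\ge1$ and no exponent of $x^\Lambda x^\Theta$ reaches $p$.

If $b,c\in\cB$ and $[b,c]\ne0$, we denote by $b*c=c*b$ the basis element proportional to $[b,c]$. Otherwise $b*c$ is undefined. Iterated products are left-normed. The \emph{multidegree} of $b=x^\Lambda\partial_k$ is $\mu(b)=\Lambda-e_k\in\Z^n$, where $e_1,\dots,e_n$ is the standard basis. The \emph{depth} of $b$ is $p^{k-1}-\sum_i\lambda_ip^{i-1}$, an integer between $1$ and $p^{n-1}$. Both are additive with respect to $*$, and $\mu$ is injective.

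The subring $\mathfrak T$ is spanned by $\partial_1,\dots,\partial_n$. By \cite[Theorem~2.5 and Lemma~2.8]{modular}, each $\fN_t$ is spanned by a set $\cN_t\subseteq\cB$, which is closed under $*$. The set $\cN_0$ consists of the elements $\partial_k$ and $x_j\partial_k$ with $j<k$, and
\begin{equation}\label{eq:rule}
b\in\cN_{t+1}\iff b*d\in\cN_t\ \text{ for all }d\in\cN_t\text{ such that }b*d\text{ is defined}.
\end{equation}
We think of the index $t$ as time. By induction on $t$, Eq.~\eqref{eq:rule} gives that
\begin{equation}\label{eq:central}
\cN_t\text{ contains all the basis elements of depth at least }p^{n-1}-t.
\end{equation}

\begin{remark}
The ring $\Lie$ is defined in~\cite{modular} over any $\Z_m$. We take $m$ prime because otherwise the idealizers need not be spanned by basis elements. For instance, if $m=4$, then $2x_1^2\partial_2\in\fN_0$ and $x_1^2\partial_2\notin\fN_0$.
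\end{remark}

The following lemma shows that the relations $x_i^p=0$ only matter at the two ends of a sequence of brackets.

\begin{lemma}\label{lem:reorder}
Let $y,y'\in\cB_l$ and $d_1,\dots,d_r\in\cB$ satisfy $\mu(y')=\mu(y)+\sum_u\mu(d_u)$. Then the $d_u$ can be reordered so that $y'=y*d_1*\dots*d_r$. In particular, if all the $d_u$ are in $\cN_t$ and $y'\notin\cN_t$, then $y\notin\cN_{t+r}$.
\end{lemma}
\begin{proof}
We argue by induction on $r$, the case $r=0$ being trivial. Write $y=x^\Lambda\partial_l$. If $i$ is the highest layer of the $d_u$, then the $i$-th coordinate of $\mu(y')-\mu(y)$ is negative, so $i<l$ and $\lambda_i\ge1$. Hence we may choose $d=x^\Theta\partial_j$ among the $d_u$ with $\lambda_j\ge1$ and $j$ minimal.

Suppose that the exponent of some $x_i$ in $x^\Lambda x^\Theta$ is at least $p$. Then $i<j$ and $\lambda_i\ge1$. Since the exponent of $x_i$ in $y'$ is less than $p$, some $d_u$ has layer $i$, contrary to the choice of $j$. So $y*d$ is defined, and the induction hypothesis applies to it. The last claim follows by applying Eq.~\eqref{eq:rule} $r$ times.
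\end{proof}

\subsection{Weights and exponents}
For $t\ge0$ we define the \emph{weights} $w_1(t),\dots,w_n(t)$ recursively by
\[
w_j(t)=1+\max\Bigl\{\sum_{i<j}\lambda_iw_i(t)\Bigm| x^\Lambda\partial_j\in\cN_t\Bigr\}.
\]
They are non-decreasing in $t$, and they are strictly increasing in $j$ because $x_{j-1}\partial_j\in\cN_0$. We call $\sum_i\lambda_iw_i(t)$ the weight of $x^\Lambda$ at time $t$.

For $j<n$, let $E_j(t)\ge1$ be the largest exponent of $x_j$ occurring in an element of $\cN_t$. Brackets with $\cN_0$ allow us to delete variables and to raise the layer, so $x_j^{E_j(t)}\partial_n\in\cN_t$.

\begin{lemma}\label{lem:speed}
The vector $-e_j$ is a sum of $w_j(t)$ multidegrees of elements of $\cN_t$. Moreover, if $j<n$ and $t'\ge t\ge0$, then
\[
E_j(t')\le E_j(t)+1+\frac{t'-t}{w_j(t)}.
\]
\end{lemma}
\begin{proof}
If $x^\Lambda\partial_j$ attains the maximum defining $w_j(t)$, then $-e_j=\mu(x^\Lambda\partial_j)+\sum_i\lambda_i(-e_i)$, and the first claim follows by induction on $j$. For the second one we may assume that $f=E_j(t')-E_j(t)-1\ge0$. Since $x_j^{E_j(t)+1}\partial_n\notin\cN_t$, the first claim and Lemma~\ref{lem:reorder} give $x_j^{E_j(t')}\partial_n\notin\cN_{t+fw_j(t)}$. Hence $t'>t+fw_j(t)$.
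\end{proof}

\subsection{Base-$p$ digits}
Let $\tau_s$ be the least $t\ge0$ such that $\cB_{\le s}\subseteq\cN_t$. Thus $0=\tau_1\le\tau_2\le\dots\le\tau_n=\ell(p,n)$.

Fix $s$ with $1\le s<n$. If $0\le\gamma<p^s$ has base-$p$ expansion $\sum_{i=1}^s\gamma_ip^{i-1}$, we set
\[
x^{(\gamma)}=x_1^{\gamma_1}\cdots x_s^{\gamma_s}.
\]

\begin{definition}
A \emph{core} is a basis element of layer greater than $s$ in which $x_1,\dots,x_s$ do not occur. Every basis element of layer greater than $s$ has the form $x^{(\gamma)}g$ for a unique core $g$, called its core. The \emph{decrements} are the elements $z_i=x_1^{p-1}\cdots x_{i-1}^{p-1}\partial_i$ with $1\le i\le s$.
\end{definition}

If $d\in\cB_{\le s}$ and $x^{(\gamma)}g*d$ is defined, then it equals $x^{(\gamma')}g$ with $\gamma'<\gamma$. The product $x^{(\gamma)}g*z_i$ is defined exactly when $\gamma_i$ is the first non-zero digit of $\gamma$, and then it equals $x^{(\gamma-1)}g$. It follows that for $t\ge\tau_s$ and for every core $g$ there is an integer $0\le\phi_t(g)\le p^s$ such that
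\[
x^{(\gamma)}g\in\cN_t\iff\gamma<\phi_t(g),
\]
and Eq.~\eqref{eq:rule} gives
\begin{equation}\label{eq:onestep}
\phi_{t+1}(g)\le\phi_t(g)+1.
\end{equation}
In the same way, all the elements of $\cB_i$ with $i\le s$ are obtained from $z_i$ by brackets with decrements. Hence, for $t\ge\tau_s$, the Lie ring $\fN_t$ is generated by the decrements and by the elements $x^{(\phi_t(g)-1)}g$ with $\phi_t(g)>0$. We call the latter the \emph{top elements} of $\cN_t$. Finally, for $t\ge\tau_s$ we have $w_i(t)=p^{i-1}$ when $i\le s$. So $x^{(\gamma)}$ has weight $\gamma$, and $w_{s+1}(t)=\phi_t(\partial_{s+1})$.

\section{How long the lower layers can stand still}\label{sec:still}
In this section we fix $s$ with $1\le s\le n-2$ and we study the chain while layer $s+1$ is being filled. We write
\[
Q=p^{s-1},\qquad\alpha(t)=w_{s+1}(t),\qquad E(t)=\max_{s<i<n}E_i(t).
\]
A time $t$ is \emph{admissible} if $\tau_s\le t<\tau_{s+1}$ and $E(t)<p/2$. In this case $Q<\alpha(t)<pQ$, the first inequality holding because $x_s\partial_{s+1}\in\cN_0$. The condition on $E(t)$ ensures that, when the monomials of two elements of $\cN_t$ are multiplied, the exponent of $x_i$ stays below $p$ for all $i>s$.

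\subsection{Traces}
A trace records why an element has not yet joined the chain.

\begin{definition}
Let $y\in\cB$ have layer greater than $s$, and let $0\le r\le t-\tau_s$. A \emph{trace of $y$ at time $t$} of length $r$ is a sequence of \emph{moves} $d_1,\dots,d_r$ such that
\begin{itemize}
\item $d_u\in\cN_{t-u}$, and $d_u$ is either a decrement or an \emph{upper move}, i.e.\ an element of layer greater than $s$;
\item the products $y_0=y$ and $y_u=y_{u-1}*d_u$ are defined, and $y_r\notin\cN_{t-r}$.
\end{itemize}
\end{definition}

By Eq.~\eqref{eq:rule} we then have $y_u\notin\cN_{t-u}$ for all $u$. So an initial segment of a trace is a trace.

\begin{lemma}\label{lem:trace}
Let $t$ be admissible and let $0\le k<s$. Let $y\in\cB\setminus\cN_t$ have layer greater than $s$, and assume that its core is in $\cN_t$ and that $x_{k+1}$ occurs in $y$. The traces of $y$ at time $t$ have the following properties.
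\begin{enumerate}[(a)]
\item\label{it:exist} For each $0\le r\le t-\tau_s$ there is a trace of length $r$ in which every upper move $d_u$ is a top element of $\cN_{t-u}$.
\item\label{it:count} A trace has at most $E_i(t)$ moves of layer $i$ for $s<i<n$, and at most one move of layer $n$.
\item\label{it:short} If a trace has $m$ upper moves and does not contain $z_{k+1}$, then its length is less than $p^k(m+1)$. Its decrements are among $z_1,\dots,z_k$, so the exponents of $x_{k+1},\dots,x_s$ never decrease along it.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:exist} If $y_{u-1}\notin\cN_{t-u+1}$, then by the Jacobi identity any generating set of $\fN_{t-u}$ contains an element whose bracket with $y_{u-1}$ is outside $\fN_{t-u}$. We use the generating set made of the decrements and the top elements.

\ref{it:count} The cores of $y$ and of the upper moves are in $\cN_t$, and their multidegrees add up to that of the core of $y_r$. Exactly one of these cores has the layer $l$ of $y_r$, and none has a higher layer. Start from that one and multiply by the others in non-increasing order of layer. When a core of layer $i$ is due, the exponent of $x_i$ in the partial product is at least the number of unused cores of layer $i$, since no unused core contains $x_i$. By admissibility the next product is then defined, and it lies in $\cN_t$. Hence, for $s<i<l$, at most $E_i(t)$ of the cores have layer $i$.

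\ref{it:short} The variable $x_{k+1}$ occurs in every $y_u$, so no $z_i$ with $i>k+1$ can be applied. Consider the non-negative quantity $\sum_{i\le k}\lambda_ip^{i-1}$, where $x^\Lambda$ is the monomial of $y_u$. It starts at a value at most $p^k-1$, each upper move adds at most $p^k-1$ to it, and each decrement subtracts $1$. So there are at most $(m+1)(p^k-1)$ decrements.
\end{proof}

\subsection{Stationary pairs}
\begin{definition}
Let $s<j<n$ and let $t$ be admissible. We denote by $k_j(t)$ the largest $k$ such that $p^k$ divides $\phi_t(g)$ for all the cores $g\in\cB_{\le j}$. A pair $(t_0,t)$ is \emph{$j$-stationary} if $\tau_s\le t_0\le t$ and
\[
\cN_{t_0}\cap\cB_{\le j}=\cN_{t+1}\cap\cB_{\le j}.
\]
\end{definition}

Note that $0\le k_j(t)<s$, because $0<\alpha(t)<p^s$.

\begin{lemma}\label{lem:witness}
Let $(t_0,t)$ be $j$-stationary and let $k=k_j(t)$. There are $b\in\cB_{\le j}\setminus\cB_{\le s}$ and an element $y$ of layer greater than $j$ which satisfies the hypotheses of Lemma~\ref{lem:trace} and has the following property. Every trace of $y$ at time $t$ of length at most $t-t_0$ avoids $z_{k+1}$, and along it $y_u=b*c_u$ with $c_u\in\cN_{t-u}$ for all $u$.
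\end{lemma}
\begin{proof}
Let $\cH=\cN_t\cap\cB_{\le j}$. Among the cores $g\in\cB_{\le j}$ such that $p^{k+1}$ does not divide $\phi_t(g)$, choose one of maximal depth. Put $\beta=\phi_t(g)$, so that $0<\beta<p^s$, and let
\[
b=x^{(\beta)}g,\qquad b^-=x^{(\beta-1)}g=b*z_{k+1}.
\]
Then $b^-\in\cH$, and $b\notin\cN_{t+1}$ by stationarity.

We first show that $b*d\in\cH$ whenever $d\in\cH$ and $b*d$ is defined. This is clear if $d\in\cB_{\le s}$. Otherwise $d=x^{(\gamma)}g'$ and $b*d=x^{(\beta+\gamma)}(g*g')$, where $\beta$ and $\gamma$ add without carries. Let $\gamma'=p^k\lfloor\gamma/p^k\rfloor$. Then $\beta-1$ and $\gamma'$ also add without carries, so
\[
x^{(\beta+\gamma'-1)}(g*g')=b^-*x^{(\gamma')}g'\in\cH,
\]
i.e.\ $\phi_t(g*g')\ge\beta+\gamma'$. The left-hand side is divisible by $p^{k+1}$, by the choice of $g$. The right-hand side is divisible by $p^k$ and not by $p^{k+1}$. Hence $\phi_t(g*g')\ge\beta+\gamma'+p^k>\beta+\gamma$, as required.

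Since $b\notin\cN_{t+1}$, there is $c_0\in\cN_t$ such that $y=b*c_0\notin\cN_t$. By the previous paragraph $c_0$ has layer greater than $j$. The variable $x_{k+1}$ occurs in $b$, hence in $y$, and the core of $y$ is a product of two cores in $\cN_t$.

Now take a trace of length at most $t-t_0$, and assume by induction that $y_{u-1}=b*c_{u-1}$ with $c_{u-1}\in\cN_{t-u+1}$. We claim that $c_u=c_{u-1}*d_u$ is defined and that $y_u=b*c_u$. Eq.~\eqref{eq:rule} then gives $c_u\in\cN_{t-u}$.

\textsc{Case 1.} The layer of $d_u$ is at most $j$. Then $d_u\in\cH\subseteq\cN_{t-u}$. In the identity
\[
[[b,c_{u-1}],d_u]=[[b,d_u],c_{u-1}]+[b,[c_{u-1},d_u]]
\]
the left-hand side is outside $\fN_{t-u}$. The first summand is in $\fN_{t-u}$, because $[b,d_u]$ lies in the span of $\cH$. So the second summand is non-zero, which is the claim.

\textsc{Case 2.} The layer of $d_u$ is greater than $j$. The elements $c_{u-1}$ and $y_{u-1}$ have the same layer and the same exponents of $x_i$ for $i>j$. The only variable with a larger exponent in $c_{u-1}$ than in $y_{u-1}$ is $x_l$, where $l>s$ is the layer of $b$. By admissibility, the exponents of $x_l$ in $c_{u-1}$ and in $d_u$ add up to less than $p$. Since $y_{u-1}*d_u$ is defined, so is $c_u$. Moreover $\mu(y_u)=\mu(c_u)+\mu(b)$, and Lemma~\ref{lem:reorder} gives $y_u=b*c_u$.

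Finally, if $d_u=z_{k+1}$, then $\mu(y_u)=\mu(c_{u-1})+\mu(b^-)$. Hence $y_u=c_{u-1}*b^-$, which lies in $\cN_{t-u}$ by Eq.~\eqref{eq:rule}, a contradiction.
\end{proof}

We derive two bounds for $t-t_0$. The first one involves only the exponents at time $t_0$.

\begin{proposition}\label{prop:coarse}
Let $(t_0,t)$ be $(s+1)$-stationary, let $k=k_{s+1}(t)$, and let $h\ge1$ be an integer such that $\alpha(t)>hQ$. Then
\[
t-t_0<n^2p^k\bigl(E(t_0)+E_s(t_0)/h\bigr).
\]
\end{proposition}
\begin{proof}
Take $b$ and $y$ as in Lemma~\ref{lem:witness}, and a trace of length $r=t-t_0$ as in Lemma~\ref{lem:trace}\ref{it:exist}. It avoids $z_{k+1}$. Let $m$ be the number of its upper moves, and let $m_0$ be the number of those of the form $x^{(\gamma)}\partial_i$.

If $d_u=x^{(\gamma)}\partial_i$ is such a move, then $\gamma=\phi_{t-u}(\partial_i)-1\ge\alpha(t)-1\ge hQ$. So $d_u$ raises the exponent of $x_s$ by at least $h$. This exponent never decreases along $y_0,\dots,y_r$, hence neither does it along $c_0,\dots,c_r$. As $c_r\in\cN_{t_0}$, we get $m_0\le E_s(t_0)/h$.

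Let $\Phi(x^\Lambda\partial_l)=l+\sum_{i>s}(n-i)\lambda_i$. Decrements do not change $\Phi(y_u)$, each of the $m_0$ moves above lowers it by less than $n$, and every other upper move raises it by at least $1$. Since $b\in\cB_{s+1}$, we have $\Phi(y_r)\le\Phi(c_r)\le n+n^2E(t_0)/2$. Therefore
\[
m+1\le n+1+n^2E(t_0)/2+(n+1)m_0\le n^2\bigl(E(t_0)+m_0\bigr),
\]
and Lemma~\ref{lem:trace}\ref{it:short} concludes the proof.
\end{proof}

The second bound does not involve $E_{s+1},\dots,E_j$. Given $j$ and an integer $J\ge1$, we call an element of $\cB_{\le j}\setminus\cB_{\le s}$ \emph{light} if its exponent of $x_s$ is less than $J$, and \emph{heavy} otherwise. Few heavy moves fit in a trace, while light moves can be postponed if they joined the chain long enough ago.

\begin{proposition}\label{prop:fine}
Let $(t_0,t)$ be $j$-stationary and let $k=k_j(t)$. Let the integer $M$ and the real number $R$ satisfy
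\[
M\ge2+\sum_{s<i<n}E_i(t),\qquad R\ge2+\frac{np}{J}+\sum_{j<i<n}E_i(t).
\]
Assume that $t-p^kM\ge\tau_s$ and that all the light elements of $\cN_t$ belong to $\cN_{t-p^kM}$. Then $t-t_0<p^kR$.
\end{proposition}
\begin{proof}
Take $y$ as in Lemma~\ref{lem:witness}. By Lemma~\ref{lem:trace} it has a trace of length $p^kM$ at time $t$, and this trace contains $z_{k+1}$. Cutting at the first occurrence, we obtain a trace $d_1,\dots,d_r$ with $d_r=z_{k+1}$ and $r\le p^kM$. The exponent of $x_s$ does not decrease before the last move, so there are at most $p/J$ heavy moves.

Regard monomials as multisets of variables. A move $d_u$ of layer $i$ with $s<i\le j$ deletes one copy of $x_i$ from $y_{u-1}$. Fix a choice of the deleted copies. The copy deleted by $d_u$ either belongs to $y$ or was inserted by an earlier move of a higher layer, which we call the \emph{parent} of $d_u$. We \emph{mark} the last move, the moves of layer greater than $j$, and the heavy moves together with all their ancestors. A move has fewer than $n$ ancestors, so by Lemma~\ref{lem:trace}\ref{it:count} at most $R$ moves are marked.

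We now apply to $y$ the marked moves in their original order, inserting decrements only when they are needed. We maintain the property that the moves used before a marked move $d_v$ form a submultiset of $\Set{d_1,\dots,d_{v-1}}$.

Let $d_v$ be the next marked move. Let $\Lambda$ be the exponent vector of the current element, and let $\nu_i$ be the exponent of $x_i$ in $d_v$. As long as $\lambda_i+\nu_i\ge p$ for some $i\le k$, we use one more copy of $z_i$ and replace $\Lambda$ by $\Lambda+\mu(z_i)$. The entries of $\Lambda$ stay non-negative, and we temporarily allow them to exceed $p-1$. An unused copy of $z_i$ among $d_1,\dots,d_{v-1}$ is always available. Otherwise, since no other move lowers the $i$-th entry, $\lambda_i$ would be at most the exponent of $x_i$ in $y_{v-1}$, which is at most $p-1-\nu_i$. Hence the process stops, with $\lambda_i+\nu_i<p$ for all $i\le k$. By Lemma~\ref{lem:reorder}, the decrements just used can be ordered so that all the products are defined.

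At this point $d_v$ can be applied. Indeed, for $k<i\le s$ the exponent of $x_i$ lies between its values in $y$ and in $y_{v-1}$. For $i>s$ no exponent reaches $p$, by admissibility, because the core of the current element lies in $\cN_t$. It remains to check that the variable to be differentiated is present. For $d_v=z_{k+1}$ this holds since $x_{k+1}$ occurs in $y$. For an upper move of layer at most $j$ it holds since the parent, if there is one, is marked. For a move of layer greater than $j$ it holds since the current element has the same layer as $y_{v-1}$ and the same exponents of $x_i$ for $i>j$.

We obtain a sequence of $r'\le r$ moves, ending with $z_{k+1}$ and leading from $y$ to an element $y'$. No marked move has a larger index than it had before, so the $u$-th move of the new sequence lies in $\cN_{t-u}$. The $r-r'$ unused moves are decrements or light elements, so they lie in $\cN_{t-r}$. Their multidegrees add up to $\mu(y_r)-\mu(y')$, and $y'$ has the same layer as $y_r\notin\cN_{t-r}$. By Lemma~\ref{lem:reorder} we have $y'\notin\cN_{t-r'}$, so the new sequence is a trace of $y$ at time $t$. It contains $z_{k+1}$, hence $t-t_0\le r'-1$ by Lemma~\ref{lem:witness}. On the other hand, Lemma~\ref{lem:trace}\ref{it:short}, applied to its first $r'-1$ moves, gives $r'-1<p^kR$.
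\end{proof}

\section{The chain for large primes}\label{sec:large}
In this section $n$ is fixed, and the implied constants depend only on $n$. We first show that a power saving in the exponents survives the filling of one more layer.

\begin{proposition}\label{prop:induction}
Let $1\le s\le n-2$ and $0<\varepsilon<1$. There is $\varepsilon'>0$, depending only on $n$ and $\varepsilon$, such that the following holds for all sufficiently large $p$. If $E_i(\tau_s)\le p^{1-\varepsilon}$ for $s\le i<n$, then $E_i(\tau_{s+1})\le p^{1-\varepsilon'}$ for $s<i<n$.
\end{proposition}
\begin{proof}
We keep the notation of Sec.~\ref{sec:still}. For $h=1,2,4,\dots$, let $t_h$ be the least $t\ge\tau_s$ such that $t$ is not admissible or $\alpha(t)>hQ$. Then $t_1=\tau_s$ and $t_h\le\tau_{s+1}$. Every time $t\in[t_h,t_{2h})$ is admissible and satisfies $hQ<\alpha(t)\le2hQ$.

In \textsc{Step~1} we show that the exponents are multiplied by at most a constant when $h$ doubles, which we can afford until $h$ is a small power of $p$. In \textsc{Step~2} we control them from then on.

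\medskip
\noindent\fbox{\textsc{Step~1.}}
Let $Y_h=E(t_h)+E_s(t_h)/h$ and $C=3\exp(4n^3)$. We claim that $Y_{2h}\le CY_h$, and we may assume that $t_h<t_{2h}$. We have $w_s(t_h)=Q$ and $w_i(t_h)>hQ$ for $i>s$. Since $Y_h\ge1$, Lemma~\ref{lem:speed} gives, for $t\ge t_h$,
\[
E(t)+E_s(t)/h\le F(t),\qquad\text{where }F(t)=3Y_h+\frac{2(t-t_h)}{hQ}.
\]
Split $[t_h,t_{2h})$ into maximal intervals $[t',t'')$ on which $\alpha$ is constant. For one of them, let $p^k$ be the largest power of $p$ dividing $\alpha(t')$. If $t''-t'\ge2$, then $(t',t''-2)$ is $(s+1)$-stationary. So in any case Proposition~\ref{prop:coarse} gives $t''-t'\le2+n^2p^kF(t')\le2n^2p^kF(t')$, whence
\[
F(t'')\le F(t')\exp\Bigl(\frac{4n^2p^k}{hQ}\Bigr).
\]
For each $k<s$ there are $hQ/p^k$ multiples of $p^k$ in $(hQ,2hQ]$. Thus the numbers $p^k$ attached to our intervals add up to at most $shQ$, and $Y_{2h}\le F(t_{2h})\le CY_h$, as claimed.

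Let $\eta=\varepsilon/(2\log_2C)$, and let $H$ be the largest power of $2$ not exceeding $p^\eta$. Since $Y_1\le2p^{1-\varepsilon}$, we obtain $E(t_H)\le2p^{1-\varepsilon/2}$.

\medskip
\noindent\fbox{\textsc{Step~2.}}
Let
\[
X=p^{1-\eta/2},\qquad\theta_i=\lceil\log p\rceil^{(3n)^i}\quad(1\le i\le n),
\]
so that $\theta_{i+1}=\theta_i^{3n}$. For large $p$ we have
\begin{equation}\label{eq:large}
E(t_H)\le\frac{X}{2\theta_n},\qquad\frac pH\le\frac{X}{\theta_n},\qquad H\ge\theta_n,\qquad X<\frac p2.
\end{equation}
We shall prove that the inequalities
\begin{equation}\label{eq:caps}
E_i(t)\le X/\theta_i\qquad(s<i<n)
\end{equation}
hold at $t=\tau_{s+1}$, which gives the statement with $\varepsilon'=\eta/2$. Let $t^*$ be the least $t\ge t_H$ such that $t=\tau_{s+1}$ or Eq.~\eqref{eq:caps} fails. It suffices to show that Eq.~\eqref{eq:caps} holds at $t^*$.

Every $t\in[t_H,t^*)$ is admissible, and it lies in $[t_h,t_{2h})$ for some $h$ with $H\le h<p$. Let $j$ be the largest index such that $s<j<n$ and $w_j(t)\le\theta_jhQ$. It exists because $w_{s+1}(t)\le2hQ$, and for fixed $h$ it is non-increasing in $t$. So $[t_H,t^*)$ splits into $O(\log p)$ intervals on which $h$ and $j$ are constant. Let $I$ be one of them and write $\theta=\theta_j$. We claim that
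\begin{equation}\label{eq:interval}
\Size{I}=O(hQX/\theta^3).
\end{equation}

We use Proposition~\ref{prop:fine} with
\[
J=\lfloor h/\theta^{n+1}\rfloor,\qquad M=\lceil nX\rceil,\qquad R=2+np/J+nX/\theta^{3n}.
\]
By Eqs.~\eqref{eq:large} and~\eqref{eq:caps} we have $J\ge1$, the requirements on $M$ and $R$ hold throughout $I$, and $R=O(X/\theta^{2n-1})$.

Let $t\in I$ and let $g\in\cN_t\cap\cB_{\le j}$ be a core. The variables of $g$ have weight greater than $hQ$, while $w_j(t)\le\theta hQ$. So the exponents of $g$ are less than $\theta$, and $\phi_t(g)\le\theta hQ$. In particular there are at most $n\theta^{n-2}$ such cores. The number of elements of $\cN_t$ in the layers $s+1,\dots,j$ and the number of light ones are therefore, respectively,
\begin{align*}
\sum_g\phi_t(g)&\le A, &&\text{where }A=n\theta^{n-1}hQ,\\
\sum_g\min\Set{\phi_t(g),JQ}&\le A', &&\text{where }A'=nhQ/\theta^3.
\end{align*}
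If $k_j(t)=k$, then both sums are positive multiples of $p^k$, since $p^k$ divides $Q$.

Call \emph{window} a maximal subinterval of $I$ on which $\cN_t\cap\cB_{\le j}$ is constant, and \emph{run} a maximal subinterval on which the set of the light elements of $\cN_t$ is constant. Fix $k<s$. The first sum takes different values on different windows, and the second one takes different values on different runs. So the times $t\in I$ with $k_j(t)=k$ lie in at most $A/p^k$ windows and in at most $A'/p^k$ runs. By Proposition~\ref{prop:fine}, each such time satisfies one of the following conditions:
\begin{itemize}
\item it is the last time of its window;
\item its distance from the first time of its window is less than $p^kR$;
\item it is among the first $p^kM$ times of its run.
\end{itemize}
Hence there are at most $A(R+2)+A'M=O(hQX/\theta^n+hQX/\theta^3)$ such times. Summing over $k$ and using $n\ge3$, we obtain Eq.~\eqref{eq:interval}.

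On $I$ we have $w_i>hQ\theta_i/\theta$ for all $s<i<n$. For $i\le j$ this holds because $\theta_i\le\theta$, and for $i>j$ it holds by the choice of $j$. Writing $I=[t',t'')$, we deduce from Lemma~\ref{lem:speed} and Eq.~\eqref{eq:interval} that
\[
E_i(t'')-E_i(t')\le1+O\Bigl(\frac{X}{\theta_i\theta^2}\Bigr)\le1+O\Bigl(\frac{X}{\theta_i\log^2p}\Bigr).
\]
Adding over the $O(\log p)$ intervals and using Eq.~\eqref{eq:large}, for large $p$ we get
\[
E_i(t^*)\le\frac{X}{2\theta_n}+O\Bigl(\log p+\frac{X}{\theta_i\log p}\Bigr)\le\frac{X}{\theta_i}.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $n\ge3$ there are $\delta>0$ and $p_0$ such that the following statements hold for all primes $p\ge p_0$.
\begin{enumerate}[(a)]
\item\label{it:layers} For $1\le s\le n-1$ we have $\tau_s\le p^{s-\delta}$ and $\tau_{s+1}\ge p^s-p^{s-\delta}$.
\item\label{it:tail} There is an integer $a$ with $1\le a\le p^{n-1-\delta}$ such that $\ell(p,n)=p^{n-1}-a$ and, for $\tau_{n-1}\le i\le\ell(p,n)$,
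\[
\cN_i=\cB_{\le n-1}\cup\Bigl\{x^\Lambda\partial_n\in\cB_n\Bigm|\sum_{j=1}^{n-1}\lambda_jp^{j-1}<i+a\Bigr\}.
\]
\end{enumerate}
In particular $\fN_i/\fN_{i-1}$ has rank $1$ for $p^{n-1-\delta}<i\le\ell(p,n)$.
\end{theorem}
\begin{proof}
At time $\tau_1=0$ all the $E_i$ are equal to $1$. Applying Proposition~\ref{prop:induction} for $s=1,\dots,n-2$, we find $\delta>0$ such that, for large $p$,
\[
E_s(\tau_s)+1\le p^{1-\delta}\qquad(1\le s\le n-1).
\]
Fix $s$ and let $\gamma=(E_s(\tau_s)+1)p^{s-1}\le p^{s-\delta}$. No element of $\cN_{\tau_s}$ is divisible by $x^{(\gamma)}=x_s^{E_s(\tau_s)+1}$. On the other hand $x^{(\gamma)}\partial_n\in\cN_\gamma$ by Eq.~\eqref{eq:central}. Hence $\tau_s<\gamma$. Moreover $\phi_{\tau_s}(\partial_{s+1})\le\gamma$, so Eq.~\eqref{eq:onestep} gives $\tau_{s+1}\ge p^s-\gamma$. This proves \ref{it:layers}.

Now let $s=n-1$, so that $\partial_n$ is the only core, and let $a=\phi_{\tau_{n-1}}(\partial_n)-\tau_{n-1}$. We have just seen that $a\le p^{n-1-\delta}$, and $a\ge1$ by Eq.~\eqref{eq:central}. If $t\ge\tau_{n-1}$ and $\beta=\phi_t(\partial_n)<p^{n-1}$, then every product of $x^{(\beta)}\partial_n$ with a basis element lies in $\cN_t$. Together with Eq.~\eqref{eq:onestep}, this gives $\phi_{t+1}(\partial_n)=\beta+1$. So $\phi_i(\partial_n)=i+a$ from time $\tau_{n-1}$ until this value reaches $p^{n-1}$, which is \ref{it:tail}.
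\end{proof}

By Eq.~\eqref{eq:transfer}, the theorem carries over to the symmetric group.

\begin{corollary}\label{cor:group}
Let $n$, $\delta$, $p$ and $a$ be as in Theorem~\ref{thm:main}. The normalizer chain first reaches $\Sigma$ at the index $p^{n-1}-a$, and $\Size{N_i:N_{i-1}}=p$ for $p^{n-1-\delta}<i\le p^{n-1}-a$.
\end{corollary}

\section{A lower bound for every prime}\label{sec:every}
In this section $p$ is arbitrary. For a given time $t\ge0$ we write $w_j=w_j(t)$ and
\[
S_i=1+(p-1)(w_1+\dots+w_{i-1}).
\]
Note that $w_i\le S_i$ and $S_i\ge1+(p-1)\binom i2$.

\begin{lemma}\label{lem:two}
Let $t\ge0$.
\begin{enumerate}[(a)]
\item\label{it:excess} If $D\ge0$ and $x^\Lambda\partial_k\in\cN_{t+D}$, then the weight of $x^\Lambda$ at time $t$ is less than $w_k+D$.
\item\label{it:convert} If $i\le j$, then $e_i-e_j$ is a sum of at least $w_j-S_i$ multidegrees of elements of $\cN_t$.
\end{enumerate}
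\end{lemma}
\begin{proof}
\ref{it:excess} We argue by induction on $D$. The claim is clear if $D=0$ or $x^\Lambda=1$. Otherwise let $x_j$ be the first variable of $x^\Lambda$, and let $d\in\cN_t\cap\cB_j$ attain the maximum defining $w_j$. Then $x^\Lambda\partial_k*d$ is defined, it lies in $\cN_{t+D-1}$, and its monomial has weight one less than $x^\Lambda$.

\ref{it:convert} We argue by induction on $j$, the case $j=i$ being given by the empty sum. Let $j>i$ and let $x^\Theta\partial_j$ attain the maximum defining $w_j$. If all the variables of $x^\Theta$ have index less than $i$, then $w_j\le S_i$ and we use $e_i-e_j=\mu(x_i\partial_j)$. Otherwise some $x_l$ with $l\ge i$ occurs in $x^\Theta$. By Lemma~\ref{lem:speed}, the vector $e_l-e_j=\mu(x^\Theta\partial_j)-(\Theta-e_l)$ is a sum of $w_j-w_l$ multidegrees, and we apply the induction hypothesis to $e_i-e_l$.
\end{proof}

\begin{theorem}\label{thm:cubic}
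For every prime $p$ and every $n\ge5$ we have
\[
\ell(p,n)\ge\frac{(p-1)(n-5)^3}{30}.
\]
\end{theorem}
\begin{proof}
For $j<k\le n$ let $u_{k,j}=(x_1^{p-1}\cdots x_{k-1}^{p-1}/x_j)\,\partial_k$. Let $\sigma_j$ be the least $t\ge0$ such that $u_{k,j}\in\cN_t$ for all $k>j$. Let $1\le i\le n-4$ and $j=i+3$. Since $u_{n,j}\notin\cN_0$, we have $t=\sigma_j-1\ge0$. We take the weights at this time $t$ and we put $D=\sigma_i-t$.

Some $u_{k,j}$ is outside $\cN_t$, and $\mu(u_{k,j})=\mu(u_{k,i})+e_i-e_j$. By Lemmas~\ref{lem:reorder} and~\ref{lem:two}\ref{it:convert} we get
\begin{equation}\label{eq:gap}
D-1\ge\max\Set{0,\,w_j-S_i}.
\end{equation}
For $i<l\le j$ we have $u_{l,i}\in\cN_{t+D}$, and its monomial has weight $S_l-1-w_i$. So Lemma~\ref{lem:two}\ref{it:excess} gives
\[
w_l\ge S_l-w_i-D\ge S_i-D+\sum_{i<v<l}w_v.
\]
Taking $l=i+1,i+2,i+3$ in turn, we find $w_j\ge4(S_i-D)$. Together with Eq.~\eqref{eq:gap}, this yields
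\[
\sigma_i-\sigma_{i+3}=D-1\ge\max\Set{0,\frac{3S_i-4}{5}}\ge\frac{3}{10}(p-1)(i-1)^2.
\]
Summing over $i=n-4,n-7,\dots$ we conclude that
\[
\ell(p,n)\ge\frac{p-1}{10}\int_0^{n-5}\xi^2\,d\xi=\frac{(p-1)(n-5)^3}{30}.\qedhere
\]
\end{proof}

\section{Conclusions and open problems}\label{sec:conclusion}
For fixed $n$ and large $p$, the partition numbers of Eq.~\eqref{eq:known} describe a very short initial segment of the chain. The chain is asymptotically as long as the nilpotency class allows, and almost all of its factors have rank one. Two questions are left open.

The first concerns the error term. Theorem~\ref{thm:main} does not give the individual ranks for $n\le i\le\tau_{n-1}$, it bounds the shift $a$ without computing it, and the exponent $\delta$ produced by the proof is very small. Since $\tau_{n-1}\ge(1-o(1))p^{n-2}$ by part~\ref{it:layers}, no $\delta>1$ is possible. We do not know whether every $\delta<1$ is.

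The second is whether $\ell(p,n)$ has order $p^{n-1}$ when $p$ is fixed and $n$ grows. In this regime we have only the cubic bound of Theorem~\ref{thm:cubic}. Our method needs the exponents of the variables $x_i$ with $i>s$ to stay below $p/2$, most importantly in \textsc{Case~2} of Lemma~\ref{lem:witness}, and this fails from the start when $n$ is large compared with $p$.

\end{document}
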